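\documentclass[10pt,aps,prd,tightenlines,notitlepage,nofootinbib,floatfix]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\s}{\widetilde{S}}
\newcommand{\p}{\widetilde{P}}
\newcommand{\rc}{\check{R}}
\newcommand{\lc}{\check{L}}
\newcommand{\CA}{\mathrm{CA}_3}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\lprod}{\mathop{\overleftarrow{\prod}}}

\begin{document}

\title{A Six-Vertex Approach to Medium-Range Baxterisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the R matrix of Miao and Fukai, defined in the chromatic algebra of 3-colouring, satisfies the RLL relation and the extended Yang-Baxter equation. These identities were previously verified by computer algebra.
The main observation is that a single projector splits the R matrix into two pieces, one of which is a Lax operator and the other a product of three Lax operators. On the first piece the RLL relation is the six-vertex Yang-Baxter equation, and on the second it is the cancellation of an operator against its inverse. The extended Yang-Baxter equation then follows by looking at one order of a Taylor expansion.
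The only calculation with the weights is the multiplication of three $3\times3$ matrices. The proof is valid in the abstract algebra, and hence in all of its representations.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Commuting transfer matrices of quantum spin chains are built from solutions to the Yang-Baxter equation (YBE), the basic example being the six-vertex model~\cite{Baxter}. Jones' Baxterisation~\cite{Jones1990} looks for such solutions inside an algebra, so that one computation serves many lattice models. Eck and Fendley~\cite{EF} treated the chromatic algebra of 3-colouring ($\CA$) in this way, and related the XXZ chain to three other integrable models.

For interactions of medium range, Gombor and Pozsgay~\cite{GP} developed a Lax formalism on tensor-product Hilbert spaces. It applies to the hard-rod deformed XXZ model~\cite{GP,PGH}, an interacting generalisation of the folded XXZ model~\cite{ZF}. Recently, Miao and Fukai~\cite{MF} combined this formalism with Baxterisation. They found a Lax operator and an R matrix of non-difference form in $\CA$, which obey an RLL relation and an \emph{extended Yang-Baxter equation}. The hard-rod deformed model is one representation of their solution. Their R matrix is a sum of fourteen monomials with trigonometric coefficients, the extended YBE is cubic in it, and the identities are established in Ref.~\cite{MF} by computer algebra.

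In this article we prove these identities by hand. We start from two factorised forms of the R matrix, Eqs.~\eqref{eq:F} and \eqref{eq:G}, which we have not found in the literature. When one of them is inserted on each side of the RLL relation, the relation splits into two cases of one line each. Regularity, unitarity and the reduction to two Lax operators at $v=0$ can be read off directly.

The other two ingredients adapt known ideas, and we prove both in full. To pass from the RLL relation to the extended YBE, we use a version of the order-by-order argument that de Leeuw and Posch~\cite{dLP} gave for regular nearest-neighbour Lax operators. To obtain identities in the abstract algebra, we show that the Ising zigzag representation of Ref.~\cite{EF} is faithful on an open segment. That argument is modelled on Jones' reduction of words in the Temperley-Lieb algebra~\cite{Jones1983}.

The plan is the following. Section~\ref{sec:algebra} contains the definitions and the statement of the theorem. We factorise the R matrix in Sec.~\ref{sec:factor}, and deduce the RLL relation and the extended YBE in Sec.~\ref{sec:proof}. Section~\ref{sec:summary} is a summary. Faithfulness is proved in Appendix~\ref{app:faithful}.

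\section{Chromatic algebra of 3-colouring}
\label{sec:algebra}

\textit{Generators and relations.---}
The algebra $\CA$ has generators $S_j$ and $P_j$, where $j$ runs over a ring of $L$ sites or over the infinite chain. The $P_j$ are commuting idempotents, $S_j$ commutes with $S_l$ and $P_l$ when the sites $j$ and $l$ are at distance two or more, and~\cite{EF}
\begin{equation}
    S_j^2 = 1-P_j , \qquad S_jP_j = P_jS_j = 0 , \qquad S_jS_{j\pm1}S_j = P_jS_{j\pm1}P_j = 0 .
    \label{eq:CA}
\end{equation}
As noted in Ref.~\cite{EF}, expanding $(1-P_j)S_{j\pm1}(1-P_j) = S_j^2S_{j\pm1}S_j^2 = 0$ gives
\begin{equation}
    P_jS_{j\pm1} = S_{j\pm1}(1-P_j) .
    \label{eq:PS}
\end{equation}
The solution of Ref.~\cite{MF} is written in terms of
\begin{equation}
    \s_j = (P_{j-1}-P_{j+1})^2 S_j , \qquad \p_j = \left[1-(P_{j-1}-P_{j+1})^2\right] P_j .
\end{equation}

\textit{Lax operator and R matrix.---}
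Fix a complex number $\mu$ with $\sin\mu\neq0$, and introduce the six-vertex weights
\begin{equation}
    b_x = \frac{\sin x}{\sin(x+\mu)} , \qquad c_x = \frac{\sin\mu}{\sin(x+\mu)} .
\end{equation}
The Lax operator of Ref.~\cite{MF} is $\lc_j(u) = \ell_j(u)/c_u$, where
\begin{equation}
    \ell_j(u) = 1 + b_u\,\s_j + (c_u-1)\,\s_j^2 .
    \label{eq:lax}
\end{equation}
Throughout we set $\lambda=u-v$. Since $b_{-v} = \sin v/\sin(v-\mu)$ and $c_{-v} = -\sin\mu/\sin(v-\mu)$, the R matrix of Ref.~\cite{MF} is, term by term,
\begin{equation}
\begin{aligned}
    \rc_{j,j+1}(u,v) ={}& 1 + (c_\lambda-1)\big(\s_j^2+\s_{j+1}^2\big)
    + b_\lambda\big(\{\p_j,\s_{j+1}\}+\{\p_{j+1},\s_j\}\big) \\
    &+ \big(1-2c_\lambda+b_ub_{-v}+c_\lambda c_uc_{-v}\big)\,\s_j^2\s_{j+1}^2
    + b_\lambda\big(b_u\,\s_{j+1}\s_j+b_{-v}\,\s_j\s_{j+1}\big) \\
    &+ b_\lambda c_u\big(\s_{j+1}\s_j^2+\s_{j+1}^2\s_j\big)
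    + b_\lambda c_{-v}\big(\s_j\s_{j+1}^2+\s_j^2\s_{j+1}\big) ,
\end{aligned}
\label{eq:R}
\end{equation}
with $\{A,B\}=AB+BA$.

\textit{Theorem (Miao and Fukai~\cite{MF}).---}
On the infinite chain and on every ring with $L\geq6$, the following hold in $\CA$, as identities between meromorphic functions of the spectral parameters: the RLL relation
\begin{equation}
    \rc_{j,j+1}(u,v)\,\lc_{j-1}(u)\,\lc_{j+1}(v) = \lc_{j-1}(v)\,\lc_{j+1}(u)\,\rc_{j-1,j}(u,v) ,
    \label{eq:RLL}
\end{equation}
the extended YBE
\begin{equation}
\begin{split}
    &\rc_{j,j+1}(u,v)\,\rc_{j+2,j+3}(w,v)\,\rc_{j,j+1}(w,u) \\
    &\qquad = \rc_{j+2,j+3}(w,u)\,\rc_{j,j+1}(w,v)\,\rc_{j+2,j+3}(u,v) ,
\end{split}
\label{eq:YBE}
\end{equation}
and the regularity, unitarity and factorisation properties
\begin{equation}
    \rc_{j,j+1}(u,u) = 1 , \qquad
    \rc_{j,j+1}(u,v)\,\rc_{j,j+1}(v,u) = 1 , \qquad
    \rc_{j,j+1}(u,0) = c_u^2\,\lc_{j+1}(u)\,\lc_j(u) .
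    \label{eq:basic}
\end{equation}

The condition $L\geq6$ only says that the six sites $j-1,\ldots,j+4$ occurring in Eq.~\eqref{eq:YBE} are distinct.

\section{Factorising the R matrix}
\label{sec:factor}

\textit{Binary words.---}
Consider the space with basis $\ket{\bp}$, labelled by the words $\bp=p_0p_1\cdots p_{n+1}$ in the letters $0$ and $1$. For $0\leq l\leq n+1$ and $1\leq j\leq n$, let
\begin{equation}
    P_l\ket{\bp} = p_l\ket{\bp} , \qquad
    S_j\ket{\cdots p_{j-1}\,p_j\,p_{j+1}\cdots} = (1-p_j)\,\ket{\cdots \bar p_{j-1}\,p_j\,\bar p_{j+1}\cdots} ,
    \label{eq:words}
\end{equation}
where $\bar p=1-p$. This is the Ising zigzag representation~\cite{EF} in the eigenbasis of the $P_l$. In Appendix~\ref{app:faithful} we show that \emph{every polynomial identity between the operators~\eqref{eq:words} holds in $\CA$, provided that $L\geq n+2$}. After a shift of the indices, all the identities of the theorem fit into $n=4$. We may therefore work with words from now on.

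On the three letters $p_{j-1}p_jp_{j+1}$, the operator $\s_j$ performs the move
\begin{equation}
    001 \longleftrightarrow 100
    \label{eq:move}
\end{equation}
and annihilates the other six configurations, while $\p_j$ projects onto $010$ and $111$. We shall also use the projector
\begin{equation}
    \Omega_j = (1-P_{j-1})(1-P_{j+1})
\end{equation}
onto the words with $p_{j-1}=p_{j+1}=0$. The operator $\s_j$ exchanges these two letters, and vanishes unless they differ. The operator $\s_{j\pm1}$ changes neither of them, and vanishes unless $p_{j\pm1}=0$. Hence $\Omega_j$ commutes with $\s_{j-1}$, $\s_j$ and $\s_{j+1}$, and
\begin{equation}
    \Omega_j\,\s_j = 0 , \qquad (1-\Omega_j)\,\s_{j-1}\s_{j+1} = (1-\Omega_j)\,\s_{j+1}\s_{j-1} = 0 .
    \label{eq:Omega}
\end{equation}

\textit{Six-vertex relations.---}
Define
\begin{equation}
    r(x) = \begin{pmatrix} c_x & b_x \\ b_x & c_x \end{pmatrix} , \qquad
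    r_1(x) = \begin{pmatrix} c_x & b_x & 0 \\ b_x & c_x & 0 \\ 0 & 0 & 1 \end{pmatrix} , \qquad
    r_2(x) = \begin{pmatrix} 1 & 0 & 0 \\ 0 & c_x & b_x \\ 0 & b_x & c_x \end{pmatrix} .
\end{equation}
With $z=x+y$, the YBE of the six-vertex model~\cite{Baxter} in the one-particle sector reads
\begin{equation}
    r_1(y)\,r_2(z)\,r_1(x) = r_2(x)\,r_1(z)\,r_2(y) =
    \begin{pmatrix}
        c_z & b_zc_y & b_zb_y \\
        b_zc_x & \; b_xb_y+c_zc_xc_y \; & b_zc_y \\
        b_zb_x & b_zc_x & c_z
    \end{pmatrix} .
    \label{eq:6v}
\end{equation}
Indeed, in either product six of the entries come out as displayed, and the other three are
\begin{equation}
    c_xc_y+c_zb_xb_y = c_z , \qquad b_xc_y+c_zc_xb_y = b_zc_y , \qquad c_xb_y+c_zb_xc_y = b_zc_x .
    \label{eq:trig}
\end{equation}
After clearing denominators, these are the identity $\sin\gamma\,\sin(\alpha+\beta+\gamma)+\sin\alpha\,\sin\beta=\sin(\alpha+\gamma)\sin(\beta+\gamma)$ with $(\alpha,\beta,\gamma)=(x,y,\mu)$, $(y,\mu,x)$ and $(\mu,x,y)$, respectively.

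The operator $\ell_j(x)$ acts as $r(x)$ on each pair of words related by the move~\eqref{eq:move} at the site $j$, and fixes all other words. From $r(0)=1$ and Eq.~\eqref{eq:trig} at $z=0$ we get
\begin{equation}
    \ell_j(0) = 1 , \qquad \ell_j(x)\,\ell_j(-x) = 1 .
    \label{eq:inv}
\end{equation}

\textit{Two factorised forms.---}
We claim that
\begin{align}
    \rc_{j,j+1}(u,v) &= \Omega_{j+1}\,\ell_j(\lambda) + (1-\Omega_{j+1})\,\ell_j(-v)\,\ell_{j+1}(\lambda)\,\ell_j(u)
    \label{eq:F} \\
    &= \Omega_j\,\ell_{j+1}(\lambda) + (1-\Omega_j)\,\ell_{j+1}(u)\,\ell_j(\lambda)\,\ell_{j+1}(-v) .
    \label{eq:G}
\end{align}
Take $j=1$, so that everything acts on the words $p_0p_1p_2p_3$. A word annihilated by both $\s_1$ and $\s_2$ is fixed by each of the expressions~\eqref{eq:R}, \eqref{eq:F} and \eqref{eq:G}. The seven remaining words form three invariant blocks, on which the operators act as follows:
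\begin{equation}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc|l}
    \text{basis} & \;\ell_1(x)\; & \;\ell_2(x)\; & \;\Omega_1\; & \;\Omega_2\; & \;\rc_{1,2}(u,v) \\ \hline
    0010,\ 1000 & r(x) & 1 & 0 & 1 & \;r(\lambda) \\
    0001,\ 0100 & 1 & r(x) & 1 & 0 & \;r(\lambda) \\
    0011,\ 1001,\ 1100\; & r_1(x) & r_2(x) & 0 & 0 & \;\text{the matrix~\eqref{eq:6v} at } (x,y)=(u,-v)
\end{array}
\label{eq:table}
\end{equation}
Equations~\eqref{eq:F} and \eqref{eq:G} hold in each row by inspection, so only the last column needs to be justified.

In the first block $\s_2=0$ and $\p_2$ projects onto $0010$, so that $\{\p_2,\s_1\}=\s_1$ and Eq.~\eqref{eq:R} reduces to $\ell_1(\lambda)$. The second block is the mirror image of the first. In the third block $\p_1=\p_2=0$, while $\s_1=E_{12}+E_{21}$ and $\s_2=E_{23}+E_{32}$ in terms of matrix units. Each mixed monomial is then a single matrix unit,
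\begin{equation}
\begin{gathered}
    \s_1^2\s_2^2 = E_{22} , \qquad \s_2\s_1 = E_{31} , \qquad \s_1\s_2 = E_{13} , \\
    \s_2\s_1^2 = E_{32} , \qquad \s_2^2\s_1 = E_{21} , \qquad \s_1\s_2^2 = E_{12} , \qquad \s_1^2\s_2 = E_{23} ,
\end{gathered}
\end{equation}
and $1+(c_\lambda-1)(\s_1^2+\s_2^2)=\operatorname{diag}(c_\lambda,2c_\lambda-1,c_\lambda)$. Thus Eq.~\eqref{eq:R} is the matrix~\eqref{eq:6v} written out entry by entry. This proves the claim.

\textit{Regularity, unitarity and factorisation.---}
The projector $\Omega_{j+1}$ commutes with every factor in Eq.~\eqref{eq:F}. The first two identities in Eq.~\eqref{eq:basic} therefore follow from Eq.~\eqref{eq:inv}, applied separately on the ranges of $\Omega_{j+1}$ and $1-\Omega_{j+1}$. Moreover, $\Omega_{j+1}\ell_{j+1}(u)=\Omega_{j+1}$ by Eq.~\eqref{eq:Omega}. At $v=0$ the two terms of Eq.~\eqref{eq:F} thus add up to $\ell_{j+1}(u)\ell_j(u)$, which is the third identity.

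\section{RLL relation and extended Yang-Baxter equation}
\label{sec:proof}

\textit{RLL relation.---}
The normalisation of the Lax operator drops out of Eq.~\eqref{eq:RLL}, so we replace $\lc$ by $\ell$. We use Eq.~\eqref{eq:G} for $\rc_{j,j+1}$ and Eq.~\eqref{eq:F} for $\rc_{j-1,j}$. Both expressions contain the \emph{same} projector $\Omega_j$, which commutes with all the operators present. There are thus two cases.

On the range of $\Omega_j$, the relation reads
\begin{equation}
    \ell_{j+1}(\lambda)\,\ell_{j-1}(u)\,\ell_{j+1}(v) = \ell_{j-1}(v)\,\ell_{j+1}(u)\,\ell_{j-1}(\lambda) .
    \label{eq:case1}
\end{equation}
Here $p_{j-1}=p_{j+1}=0$, and the operators act on the three letters $p_{j-2}\,p_j\,p_{j+2}$. They fix $000$ and $111$. In each of the bases $(100,010,001)$ and $(011,101,110)$ we have $\ell_{j-1}=r_1$ and $\ell_{j+1}=r_2$. Hence Eq.~\eqref{eq:case1} is Eq.~\eqref{eq:6v} at $(x,y)=(\lambda,v)$.

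On the range of $1-\Omega_j$, the relation reads
\begin{equation}
\begin{split}
    &\big[\ell_{j+1}(u)\,\ell_j(\lambda)\,\ell_{j+1}(-v)\big]\,\ell_{j-1}(u)\,\ell_{j+1}(v) \\
    &\qquad = \ell_{j-1}(v)\,\ell_{j+1}(u)\,\big[\ell_{j-1}(-v)\,\ell_j(\lambda)\,\ell_{j-1}(u)\big] .
\end{split}
\label{eq:case2}
\end{equation}
Here $\ell_{j-1}$ and $\ell_{j+1}$ commute, by Eq.~\eqref{eq:Omega}. The factors with arguments $\pm v$ cancel, and both sides equal $\ell_{j+1}(u)\,\ell_j(\lambda)\,\ell_{j-1}(u)$. This proves Eq.~\eqref{eq:RLL}.

\textit{Extended Yang-Baxter equation.---}
Following the idea of Ref.~\cite{dLP}, we let the R matrices permute the arguments of
\begin{equation}
    M_j(u_1,u_2,u_3) = \ell_j(u_1)\,\ell_{j+2}(u_2)\,\ell_{j+4}(u_3) .
\end{equation}
The operators $\rc_{j,j+1}$ and $\ell_{j+4}$ act on disjoint sets of letters, and so do $\rc_{j+3,j+4}$ and $\ell_j$. The RLL relation therefore gives
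\begin{equation}
\begin{aligned}
    \rc_{j+1,j+2}(u_1,u_2)\,M_j(u_1,u_2,u_3) &= M_j(u_2,u_1,u_3)\,\rc_{j,j+1}(u_1,u_2) , \\
    \rc_{j+3,j+4}(u_2,u_3)\,M_j(u_1,u_2,u_3) &= M_j(u_1,u_3,u_2)\,\rc_{j+2,j+3}(u_2,u_3) .
\end{aligned}
\label{eq:RM}
\end{equation}
Let $D_j$ be the left-hand side of Eq.~\eqref{eq:YBE} minus its right-hand side. The $D_j$ are translates of a single matrix function of $(u,v,w)$, holomorphic near the origin, with $D_j$ acting on the six letters $p_{j-1}\cdots p_{j+4}$. We let $D_1,\ldots,D_7$ act on the words $p_0\cdots p_{11}$. Applying Eq.~\eqref{eq:RM} three times to each of the two terms of $D_{j+1}$, we find
\begin{equation}
    D_{j+1}\,M_j(w,u,v) = M_j(v,u,w)\,D_j , \qquad j=1,\ldots,6 .
    \label{eq:DM}
\end{equation}

Suppose that the $D_j$ do not vanish identically, and let $d_j\neq0$ be the homogeneous part of lowest degree in the Taylor series of $D_j$ at the origin. Since $M_j(0,0,0)=1$, Eq.~\eqref{eq:DM} gives $d_{j+1}=d_j$, and hence $d_1=d_7$. The R matrix fixes the word $1111$, so $D_7$, and with it $d_7$, annihilates every word that ends in six ones. Consequently,
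\begin{equation}
    d_1\ket{p_0\cdots p_5\,111111} = d_7\ket{p_0\cdots p_5\,111111} = 0
\end{equation}
for all $p_0,\ldots,p_5$. But $d_1$ acts only on the first six letters, so $d_1=0$, a contradiction. Thus $D_j$ vanishes near the origin, and everywhere by analytic continuation. This proves Eq.~\eqref{eq:YBE} and completes the proof of the theorem.

\textit{Transfer matrices.---}
For completeness we recall from Ref.~\cite{MF} how the theorem is used. On an open segment of the chain, let $T(u)=\lc_N(u)\cdots\lc_1(u)$ and $B(u,v)=\lprod_{j=2}^{N-1}\lc_{j-1}(u)\lc_{j+1}(v)$, where larger indices stand to the left. Lax operators at distance three or more commute, so
\begin{equation}
    T(u)\,T(v) = \lc_N(u)\,\lc_{N-1}(u)\,B(u,v)\,\lc_2(v)\,\lc_1(v) .
\end{equation}
Repeated use of Eq.~\eqref{eq:RLL} gives $\rc_{N-1,N}(u,v)B(u,v)=B(v,u)\rc_{1,2}(u,v)$. Hence $T(u)T(v)$ and $T(v)T(u)$ differ only by generically invertible factors at the two ends.

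Likewise, let $\mathsf R_k=\rc_{2k,2k+1}$, $\tilde T(u)=\mathsf R_N(u,v_0)\cdots\mathsf R_1(u,v_0)$ and $\tilde B(u,v)=\lprod_{k=1}^{N-1}\mathsf R_k(u,v_0)\mathsf R_{k+1}(v,v_0)$. Then $\tilde T(u)\tilde T(v)=\mathsf R_N(u,v_0)\tilde B(u,v)\mathsf R_1(v,v_0)$, and Eq.~\eqref{eq:YBE} gives $\mathsf R_N(u,v)\tilde B(u,v)=\tilde B(v,u)\mathsf R_1(u,v)$. Both families thus commute up to boundary terms in every representation of $\CA$. Their derivatives at $u=0$ and $u=v_0$, respectively, yield the two families of Hamiltonians of Ref.~\cite{MF}.

\section{Summary and outlook}
\label{sec:summary}

We have derived the RLL relation~\eqref{eq:RLL}, the extended YBE~\eqref{eq:YBE} and the properties~\eqref{eq:basic} from the six-vertex identity~\eqref{eq:6v}. The derivation also accounts for the form of the R matrix. Its only block of size larger than two is the common value of the two sides of the six-vertex YBE, for three lines with rapidities $u$, $0$ and $v$. The line of rapidity zero is the reason why the R matrix is not of difference form.

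It would be interesting to know whether analogues of Eqs.~\eqref{eq:F} and \eqref{eq:G} exist for the longer hard rods of Ref.~\cite{PGH}, and whether they are a useful ansatz in other algebras. We have not addressed the conjecture of Ref.~\cite{MF} on integrability with periodic boundary conditions.

\appendix

\section{Faithfulness of the word representation}
\label{app:faithful}

Let $\mathcal A_n$ be the unital algebra generated by $S_1,\ldots,S_n$ and commuting idempotents $P_0,\ldots,P_{n+1}$, with the relations
\begin{equation}
\begin{gathered}
    S_j^2 = 1-P_j , \qquad S_jP_j = P_jS_j = 0 , \qquad P_{j\pm1}S_j = S_j(1-P_{j\pm1}) , \\
    [S_j,S_l] = [S_j,P_l] = 0 \qquad (|j-l|\geq2) .
\end{gathered}
\label{eq:An}
\end{equation}
The operators~\eqref{eq:words} satisfy these relations. By Eqs.~\eqref{eq:CA} and \eqref{eq:PS}, so do the generators of $\CA$, on the infinite chain or for $L\geq n+2$. Every identity in $\mathcal A_n$ therefore holds in $\CA$, and it suffices to show that the representation~\eqref{eq:words} of $\mathcal A_n$ is faithful.

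The idempotents $e_\bp=\prod_l\left[p_lP_l+(1-p_l)(1-P_l)\right]$ sum to $1$ and satisfy $P_le_\bp=p_le_\bp$. If $p_j=1$, then $S_je_\bp=0$. If $p_j=0$ and $S_j\ket{\bp}=\ket{\bq}$, then
\begin{equation}
    S_je_\bp = e_\bq S_j , \qquad S_j^2e_\bp = e_\bp .
    \label{eq:step}
\end{equation}
Call a monomial $W$ in the $S_j$ a \emph{walk} from $\bp$ to $\bq$ if $W\ket{\bp}=\ket{\bq}$. By the rules above, $\mathcal A_n$ is spanned by the elements $We_\bp$ with $W$ a walk starting at $\bp$, and such an element is represented by the matrix unit $\ket{\bq}\bra{\bp}$. Distinct matrix units are linearly independent, so we only need to show that $We_\bp$ is determined by $\bp$ and $\bq$.

We first show, by induction on the length, that $We_\bp=e_\bp$ for every closed walk at $\bp$. In a non-empty closed walk, the generator $S_m$ of largest index occurs at least twice, because no other factor flips the letter at position $m+1$. Hence there is an index $i$ such that two occurrences of $S_i$ enclose neither $S_i$ nor $S_{i+1}$. Choose such a pair with $i$ minimal.

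The letter at position $i$ is $0$ when either member of the pair acts, so the pair encloses an even number of factors $S_{i-1}$. This number is zero, since two successive ones would contradict the minimality of $i$. The two factors $S_i$ therefore commute with everything between them, and they cancel by Eq.~\eqref{eq:step}. What remains is a shorter closed walk, which completes the induction.

Finally, let $W$ and $V$ be walks from $\bp$ to $\bq$, and let $\overline V$ be $V$ read backwards. Then $V\overline V$ is a closed walk at $\bq$ and $\overline VW$ is a closed walk at $\bp$. Since $We_\bp=e_\bq W$, we conclude that
\begin{equation}
    We_\bp = V\overline V\,We_\bp = Ve_\bp .
\end{equation}

\begin{thebibliography}{9}

\bibitem{Baxter}
R.~J. Baxter, \emph{Exactly Solved Models in Statistical Mechanics} (Academic Press, London, 1982).

\bibitem{Jones1990}
V.~F.~R. Jones, \emph{Baxterization}, Int. J. Mod. Phys. B \textbf{4}, 701 (1990).

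\bibitem{EF}
L.~Eck and P.~Fendley, \emph{From the XXZ chain to the integrable Rydberg-blockade ladder via non-invertible duality defects}, arXiv:2302.14081.

\bibitem{GP}
T.~Gombor and B.~Pozsgay, \emph{Integrable spin chains and cellular automata with medium range interaction}, arXiv:2108.02053.

\bibitem{PGH}
B.~Pozsgay, T.~Gombor and A.~Hutsalyuk, \emph{Integrable hard rod deformation of the Heisenberg spin chains}, arXiv:2108.13724.

\bibitem{ZF}
L.~Zadnik and M.~Fagotti, \emph{The folded spin-1/2 XXZ model: I. Diagonalisation, jamming, and ground state properties}, SciPost Phys. Core \textbf{4}, 010 (2021).

\bibitem{MF}
Y.~Miao and K.~Fukai, \emph{A Novel Algebraic Approach to Medium-Range Solvable Models}, arXiv:2611.29351.

\bibitem{dLP}
M.~de~Leeuw and V.~Posch, \emph{All $4\times4$ solutions of the quantum Yang-Baxter equation}, arXiv:2411.18685, Sec.~4.

\bibitem{Jones1983}
V.~F.~R. Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72}, 1 (1983).

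\end{thebibliography}

\end{document}
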